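\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{\mathbf{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\JEP}{\mathrm{JEP}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rest}{\mathord{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title[Joint embedding below the first measurable]{A Short Proof that Joint Embedding Can Alternate below the First Measurable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{BoSo}, Boney and Souldatos construct, for each infinite cardinal $\chi$, an Abstract Elementary Class (AEC) with L\"owenheim--Skolem number $\chi$, axiomatized by an $\cL_{\chi^+,\omega}$-sentence in a vocabulary of size $\chi$, in which joint embedding
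\begin{enumerate}
\item holds cofinally below the first measurable $\mu>\chi$;
\item fails cofinally below $\mu$; and
\item holds from $\mu$ on.
\end{enumerate}
We give a short proof with a simpler class. A model is a set together with a family of functions from that set to $\chi$. There are no operations, and the proof uses no ultrapowers.

The same argument determines the joint embedding spectrum of this class in ZFC, except on the intervals $(\kappa,2^\kappa)$ with $\kappa$ weakly compact and $\chi<\kappa<\mu$. We also show that this exception cannot be avoided.
\end{abstract}

\maketitle

\section{Background}

Grossberg \cite[Conjecture 9.3]{Gr} raised the problem of finding Hanf numbers for structural properties of AECs, that is, thresholds from which such a property transfers to all larger cardinals. We are concerned with joint embedding.

\begin{definition}
An AEC $\K$ satisfies $\JEP(\lambda)$ if it has a model of size $\lambda$ and any two such models have $\K$-embeddings into a common model. For an infinite cardinal $\chi$, let $m(\chi)$ be the least measurable cardinal above $\chi$, or $\infty$ if there is none.
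\end{definition}

Baldwin and Boney \cite{BaBo} bounded the Hanf number for joint embedding by the first strongly compact above $\LS(\K)$. In the other direction, Boney and Souldatos \cite[Theorem 3.24]{BoSo} found a class with $\LS(\K)=\chi$ in which JEP keeps appearing and disappearing all the way up to $m(\chi)$. Their lower bound for the Hanf number is drawn from this theorem, which we reprove as Theorem \ref{main}.

Their class comes from Baldwin and Shelah \cite{BaSh1}. A model has three sorts: a set of points, a Boolean algebra of sets of points, and a collection of $\chi$-sequences from the algebra with their projections and intersections. The analysis rests on a criterion for adding points to a model, in terms of ultrafilters that are complete for the given sequences. Above the measurable it also uses \L o\'s' Theorem for infinitary logic.

We replace the algebra and the sequences by a bare family of functions into $\chi$, and we put a single condition on extensions: a finite set defined by two equations $f(x)=\alpha$, $g(x)=\beta$ must not grow. This condition is strong enough that a new point yields an ultrafilter which is both complete and non-principal. It is weak enough that the family of all functions on a set is universal. Since the family need not be closed under anything, no algebra has to be generated when a model is built or extended. Items (1)--(3) of the abstract are established by the end of Theorem \ref{failure}, and the only result on large cardinals needed for them is the following classical one (see \cite[Chapter 10]{Je} and \cite[Section 4.2]{CK}).

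\begin{fact}\label{ulam}
Measurable cardinals are inaccessible. A set $I$ carries a non-principal $\chi^+$-complete ultrafilter if and only if $|I|\ge m(\chi)$.
\end{fact}

Several of the ideas are borrowed. The plan of playing a universal model against a model that admits no new points is that of \cite{BoSo}, as is the use of weak compactness for the finer results. Extracting an ultrafilter from a new point goes back to the Rabin--Keisler Theorem (see \cite{CK}). The closest precedent for Lemma \ref{large} is in Baldwin and Shelah \cite[Section 2]{BaSh2}, who run the same argument with functions into $\omega$ for first-order elementary extensions. The partition test for ultrafilters used there is credited to Hachtman; compare also Galvin and Horn \cite{GH}. Lemma \ref{small} is related to Mycielski's work on the incompactness of powers of $\omega$ \cite{My}. Our contribution is the choice of class and strong substructure relation, which lets this one argument produce the failures of JEP while making the positive cases almost immediate.

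One clause of \cite[Theorem 3.24]{BoSo} needs a correction. It asserts that JEP fails on $[\max\{\kappa^+,\kappa^{<\kappa}\},2^\kappa]$ for every regular $\kappa$ with $\chi\le\kappa<m(\chi)$. The results from which it is deduced, \cite[Corollary 3.22 and Lemma 3.23]{BoSo}, assume that $\kappa$ is not weakly compact. We prove the clause under that assumption, and for singular $\kappa$ as well, where the method of \cite{BoSo} left a gap. We also show that without the assumption it is consistent, relative to a supercompact, that no AEC satisfies the statement.

Section \ref{example} defines the class and Section \ref{jep} computes its spectrum. Section \ref{wc}, on which nothing else depends, justifies the correction. For the axioms of an AEC, see \cite{Ba}.

\section{The main example}\label{example}

Fix an infinite cardinal $\chi$. The models to keep in mind are the \emph{full} ones,
$$S_\kappa=(\kappa,{}^\kappa\chi)\qquad(\kappa\ge\chi),$$
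consisting of $\kappa$ points and all $2^\kappa$ functions from these points to $\chi$.

The vocabulary has two sorts, $X$ (points) and $F$ (functions), and a relation $R_\alpha\subset X\times F$ for each $\alpha<\chi$. We write $f(x)=\alpha$ for $R_\alpha(x,f)$. Let $\psi\in\cL_{\chi^+,\omega}$ say:
\begin{enumerate}
\item for all $x\in X$ and $f\in F$, there is exactly one $\alpha<\chi$ with $f(x)=\alpha$;
\item distinct members of $F$ take different values at some point; and
\item some member of $F$ takes every value $\alpha<\chi$.
\end{enumerate}
Up to isomorphism, a model is just a pair $(X,F)$ in which $F\subset{}^X\chi$ contains a surjection.

\begin{definition}
A \emph{cell} of $M\models\psi$ is a set
$$\{x\in X^M\mid f(x)=\alpha\text{ and }g(x)=\beta\},$$
given by parameters $f,g\in F^M$ and $\alpha,\beta<\chi$. If $M\subset N$, the cell \emph{grows} in $N$ if some point of $X^N\setminus X^M$ satisfies the same two equations.

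Let $\K^\chi$ be the class of models of $\psi$, with $M\prec N$ iff $M\subset N$ and no finite (possibly empty) cell of $M$ grows in $N$.
\end{definition}

\begin{proposition}\label{aec}
$(\K^\chi,\prec)$ is an AEC with L\"owenheim--Skolem number $\chi$.
\end{proposition}

\begin{proof}
Invariance under isomorphism and reflexivity are clear. If $M_0\prec M_1$, then a finite cell of $M_0$ is also a finite cell of $M_1$, and this gives transitivity. Coherence holds because a cell that grows in a model grows in every larger one.

Let $N$ be the union of a $\prec$-chain $(M_i)$. Clause (1) is universal and witnesses for (2) and (3) persist, so $N\models\psi$. A cell of $M_i$ that grows in $N$ grows in some $M_j$, so $M_i\prec N$. Each finite cell of $N$ is a finite cell of some $M_i$. So if $M_i\prec N'$ for all $i$, then $N\prec N'$.

Given $A\subset N\in\K^\chi$, take a first-order elementary substructure $M$ of size $|A|+\chi$ that contains $A$ and a witness $f$ to (3). Elementarity provides the points required by (2) and (3) and preserves the sizes of finite cells. Thus $M\in\K^\chi$ and $M\prec N$. By (3), no model is smaller than $\chi$.
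\end{proof}

\begin{observation}\label{bounds}
Every $M\in\K^\chi$ satisfies $\chi\le|X^M|\le|M|\le2^{|X^M|}$. For each $\lambda\ge\chi$ there is a model of size $\lambda$ with $\lambda$ points, namely $(\lambda,\{f\})$ for any surjection $f:\lambda\to\chi$.
\end{observation}

\section{The Joint Embedding Property}\label{jep}

We begin with the cardinals at which JEP holds. At each of them, one full model receives all models of that size.

\begin{lemma}\label{universal}
Let $M\in\K^\chi$. If $|X^M|=\lambda$, or if $m(\chi)\le|X^M|\le\lambda$, then $M$ has a $\K^\chi$-embedding into $S_\lambda$.
\end{lemma}

\begin{proof}
In the first case, identify $X^M$ with $\lambda$. Then $M\prec S_\lambda$, because there are no new points.

In the second case, identify $X^M$ with a subset of $\lambda$ and fix a non-principal $\chi^+$-complete ultrafilter $U$ on $X^M$. Each $f\in F^M$ is constant on a set in $U$. Extend $f$ to $\lambda$ by giving it that constant value at every new point. This makes $M$ a substructure of $S_\lambda$. A cell that grows is the intersection of two sets in $U$, so it is infinite.
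\end{proof}

\begin{theorem}\label{holds}
$\K^\chi$ satisfies $\JEP(\lambda)$ if $\lambda=\chi$, if $\lambda>\chi$ is a strong limit, or if $\lambda\ge m(\chi)$.
\end{theorem}

\begin{proof}
Let $|M|=\lambda$. By Observation \ref{bounds}, $|X^M|=\lambda$ in the first two cases. In the third, $|X^M|\ge m(\chi)$, since $m(\chi)$ is a strong limit. So every model of size $\lambda$ embeds into $S_\lambda$.
\end{proof}

The failures of JEP come from models that cannot acquire points.

\begin{definition}
$M\in\K^\chi$ is \emph{extendible} if there is $N\succ M$ with $X^N\ne X^M$.
\end{definition}

\begin{lemma}\label{obstruction}
If $M$ is not extendible and $|X^M|<|M|=\lambda$, then $\JEP(\lambda)$ fails.
\end{lemma}

\begin{proof}
Every $N\succ M$ has fewer than $\lambda$ points, so the model $(\lambda,\{f\})$ of Observation \ref{bounds} does not embed into $N$.
\end{proof}

\begin{lemma}\label{large}
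Let $M\prec N$ and $d\in X^N\setminus X^M$. Call a set \emph{large} if it equals $\{x\in X^M\mid f(x)=f(d)\}$ for some $f\in F^M$.
\begin{enumerate}
\item Any two large sets have infinite intersection. In particular, large sets are infinite.
\item Let $P$ be a partition of $X^M$ into fewer than $m(\chi)$ pieces. If $F^M$ contains every function $X^M\to\chi$ that is constant on each piece, then some piece is large.
\end{enumerate}
\end{lemma}

\begin{proof}
The intersection of two large sets is a cell that grows in $N$. This proves (1).

For (2), let $U=\{A\subset P\mid\bigcup A\text{ is large}\}$. By (1), any two members of $U$ meet. Also, every $g:P\to\chi$ has a fiber in $U$: regard $g$ as a member of $F^M$ and take the fiber over $g(d)$. Applying this to characteristic functions, we see that $U$ contains exactly one set from each complementary pair. Since its members meet pairwise, $U$ is then closed under supersets.

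Now let $A_\alpha\in U$ for $0<\alpha<\chi$. Define $g$ to be $0$ on $\bigcap_\alpha A_\alpha$, and for any other $p\in P$ let $g(p)$ be the least $\alpha$ with $p\notin A_\alpha$. The fiber over $\alpha>0$ misses $A_\alpha$, so the fiber that lies in $U$ is $\bigcap_\alpha A_\alpha$. Thus $U$ is a $\chi^+$-complete ultrafilter on $P$. By Fact \ref{ulam} it is principal, which is the claim.
\end{proof}

\begin{theorem}\label{failure}
If $\chi\le\kappa<m(\chi)$, then $\K^\chi$ fails $\JEP(2^\kappa)$.
\end{theorem}

\begin{proof}
If $S_\kappa$ were extendible, Lemma \ref{large}(2) for the partition into singletons would give a large singleton, contrary to Lemma \ref{large}(1). Now apply Lemma \ref{obstruction}.
\end{proof}

Theorems \ref{holds} and \ref{failure} already give items (1)--(3) of the abstract. To find failures between $\kappa$ and $2^\kappa$, we apply Lemma \ref{large} to models with fewer functions. Recall that an uncountable $\kappa$ is \emph{weakly compact} if every $c:[\kappa]^2\to2$ has a homogeneous set of size $\kappa$.

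\begin{lemma}\label{small}
If $\chi<\kappa<m(\chi)$ and $\kappa$ is not weakly compact, then there is a non-extendible model $(\kappa,F)$ of size at most $2^{<\kappa}$.
\end{lemma}

\begin{proof}
We will list at most $2^{<\kappa}$ partitions of $\kappa$, each with fewer than $\kappa$ pieces (empty pieces are discarded). Let $F$ consist of one surjection $\kappa\to\chi$ and, for each listed partition, all functions into $\chi$ that are constant on its pieces. A partition with $\nu$ pieces contributes at most $2^{\chi+\nu}$ functions, so $|F|\le2^{<\kappa}$. Suppose that $(\kappa,F)$ is extendible. By Lemma \ref{large}, each listed partition then has a large piece. We choose the list so that this is impossible.

\emph{Case 1: $\kappa$ is singular.} List a partition $\{B_i\mid i<\cf\kappa\}$ into sets of size less than $\kappa$. For each $i$, list also the partition $P_i$ into $\kappa\setminus B_i$ and the singletons from $B_i$. Some $B_i$ is large. But no piece of $P_i$ has infinite intersection with $B_i$, a contradiction.

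\emph{Case 2: $\kappa$ is regular.} Fix $c:[\kappa]^2\to2$ with no homogeneous set of size $\kappa$, and put $A_\xi^i=\{\beta\ne\xi\mid c\{\xi,\beta\}=i\}$. For each $\xi<\kappa$, list the partition $\{A_\xi^0,A_\xi^1,\{\xi\}\}$. For each $\alpha<\kappa$ and $s:\alpha\to2$, list the partition that has
$$C_s=\{\beta<\kappa\mid\beta\in A_\xi^{s(\xi)}\text{ for all }\xi<\alpha\}$$
as one piece and sorts the remaining $\beta$ by the least $\xi<\alpha$ with $\beta\notin A_\xi^{s(\xi)}$.

Singletons are not large, so there is $b:\kappa\to2$ such that every $A_\xi^{b(\xi)}$ is large. In the partition for $b\rest\alpha$, each piece other than $C_{b\rest\alpha}$ misses one of these large sets. Hence $C_{b\rest\alpha}$ is large, and in particular nonempty. Note that its elements are all at least $\alpha$. Using regularity, choose recursively for $\gamma<\kappa$
$$\beta_\gamma\in C_{b\rest\alpha_\gamma},\qquad\text{where }\alpha_\gamma=\sup_{\delta<\gamma}(\beta_\delta+1).$$
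For $\delta<\gamma$ we have $\beta_\delta<\beta_\gamma$ and $c\{\beta_\delta,\beta_\gamma\}=b(\beta_\delta)$. Now $b$ is constant on $\kappa$ many of the $\beta_\delta$, and these form a homogeneous set, a contradiction.
\end{proof}

\begin{theorem}\label{intervals}
$\K^\chi$ fails $\JEP(\lambda)$ in each of the following cases:
\begin{enumerate}
\item $\chi<\lambda\le2^\chi$;
\item $\max\{\kappa^+,2^{<\kappa}\}\le\lambda\le2^\kappa$, where $\chi<\kappa<m(\chi)$ and $\kappa$ is not weakly compact.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1), let $\kappa=\chi$ and $M=(\chi,\{\mathrm{id}\})$. This model is not extendible, since a new point would enlarge a one-element cell. In case (2), take $M$ from Lemma \ref{small}. In either case, add functions from ${}^\kappa\chi$ to $M$ to get a model $M'$ of size $\lambda$ with the same points. Then $M\prec M'$, so $M'$ is not extendible either, and Lemma \ref{obstruction} applies.
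\end{proof}

We can now collect these results into the theorem of Boney and Souldatos.

\begin{theorem}\label{main}
For every infinite cardinal $\chi$, the class $\K^\chi$ is an AEC with L\"owenheim--Skolem number $\chi$, axiomatized by an $\cL_{\chi^+,\omega}$-sentence in a vocabulary of size $\chi$, such that
\begin{enumerate}
\item JEP holds cofinally below $m(\chi)$;
\item JEP fails cofinally below $m(\chi)$; and
\item JEP holds at every $\lambda\ge m(\chi)$.
\end{enumerate}
More precisely, JEP holds at every strong limit $\lambda\ge\chi$, and for $\chi\le\kappa<m(\chi)$:
\begin{itemize}
\item JEP fails at $2^\kappa$; and
\item if $\kappa=\chi$ or $\kappa$ is not weakly compact, JEP fails on all of $[\max\{\kappa^+,2^{<\kappa}\},2^\kappa]$, hence on all of $[\max\{\kappa^+,\kappa^{<\kappa}\},2^\kappa]$.
\end{itemize}
\end{theorem}

\begin{proof}
Combine Proposition \ref{aec} with Theorems \ref{holds}, \ref{failure} and \ref{intervals}. For (1) and (2), note that if $\chi\le\kappa<m(\chi)$, then both $2^\kappa$ and the strong limit $\beth_\omega(\kappa)$ lie between $\kappa$ and $m(\chi)$.
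\end{proof}

\begin{corollary}\label{exact}
Let $\lambda>\chi$ lie in no interval $(\kappa,2^\kappa)$ with $\kappa$ weakly compact and $\chi<\kappa<m(\chi)$. Then $\K^\chi$ satisfies $\JEP(\lambda)$ if and only if $\lambda$ is a strong limit or $\lambda\ge m(\chi)$.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{holds}. Suppose that $\lambda<m(\chi)$ is not a strong limit, and let $\kappa\ge\chi$ be least with $2^\kappa\ge\lambda$. Then $\kappa<\lambda$, and either $\kappa=\chi$ or $2^{<\kappa}\le\lambda$. So Theorem \ref{intervals} applies unless $\kappa>\chi$ is weakly compact. In that case $\lambda=2^\kappa$ by hypothesis, and Theorem \ref{failure} applies.
\end{proof}

Under GCH the excluded intervals contain no cardinals, so the corollary describes the whole spectrum above $\chi$.

\section{Weakly compact cardinals}\label{wc}

In this section we show that no choice of class can remove the hypothesis on weak compactness from the last clause of Theorem \ref{main}. The argument is a local form of the compactness argument of Baldwin and Boney \cite{BaBo}. We quote two results.

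An inaccessible $\kappa$ is \emph{nearly $\kappa^+$-supercompact} (a notion due to Schanker) if for every $A\subset\kappa^+$ there are a transitive $H\models\mathrm{ZFC}^-$, closed under sequences of length less than $\kappa$ and containing $A,\kappa,\kappa^+$, a transitive $H'$, and an elementary $j:H\to H'$ with critical point $\kappa$ such that $j(\kappa)>\kappa^+$ and $j[\kappa^+]\in H'$.

\begin{fact}[Cody, Gitik, Hamkins and Schanker {\cite[Theorem 7]{CGHS}}]\label{cghs}
Relative to a supercompact cardinal, it is consistent that the least weakly compact cardinal $\kappa$ is nearly $\kappa^+$-supercompact.
\end{fact}

\begin{fact}[Shelah's Presentation Theorem, in the form given in \cite{BaBo}]\label{presentation}
Let $\K$ be an AEC in a vocabulary $\tau$ with $|\tau|\le\LS(\K)$. There are a vocabulary $\sigma\supset\tau$ of size $\LS(\K)$, a first-order $\sigma$-theory, and a set of at most $2^{\LS(\K)}$ types with the following properties, where $\varphi$ is the infinitary sentence saying that the theory holds and the types are omitted.
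\begin{enumerate}
\item $\K$ is the class of $\tau$-reducts of models of $\varphi$.
\item If $M'\subset N'$ are models of $\varphi$, then $M'\rest\tau\prec_{\K}N'\rest\tau$.
\item If $M'\models\varphi$ and $M'\rest\tau\prec_{\K}N$, then $N$ has an expansion $N'\models\varphi$ with $M'\subset N'$.
\end{enumerate}
\end{fact}

\begin{proposition}\label{transfer}
Let $\kappa$ be nearly $\kappa^+$-supercompact, and let $\K$ be an AEC with $\LS(\K)<\kappa$ that satisfies JEP cofinally below $\kappa$. Then any two models $M_0,M_1\in\K$ of size $\kappa^+$ can be jointly embedded.
\end{proposition}

\begin{proof}
Take two copies $\sigma_0,\sigma_1$ of $\sigma$ that overlap exactly in $\tau$, with the corresponding sentences $\varphi_0,\varphi_1\in\cL_{\kappa,\omega}$. Expand $M_i$ to $M_i'\models\varphi_i$. Let $T$ consist of $\varphi_0$, $\varphi_1$ and the quantifier-free diagrams of $M_0'$ and $M_1'$, written with disjoint sets of constants. By Fact \ref{presentation}(1) and (2), a model of $T$ gives a joint embedding.

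Let $T_0\subset T$ have size less than $\kappa$. Choose $\nu$ with $|T_0|+\LS(\K)\le\nu<\kappa$ such that $\JEP(\nu)$ holds. Take elementary substructures of $M_0'$ and $M_1'$ of size $\nu$ that contain the elements named in $T_0$. They satisfy $\varphi_0$ and $\varphi_1$ respectively, and their $\tau$-reducts embed into a common $N\in\K$ of size $\nu$. Two applications of Fact \ref{presentation}(3) expand $N$ to a model of $T_0$.

There are only $(\kappa^+)^{<\kappa}=\kappa^+$ such sets $T_0$. So one set $A\subset\kappa^+$ can code an enumeration of $T$ together with a model of each $T_0$. Take $j:H\to H'$ for this $A$. In $H$, every subset of $T$ of size less than $\kappa$ has a model. The set $j[T]$ belongs to $H'$, where it is a subset of $j(T)$ of size less than $j(\kappa)$. By elementarity it has a model in $H'$, and satisfaction is absolute. Each sentence of $T$ has size less than $\kappa$, so $j[T]$ is just $T$ with its symbols renamed. Hence $T$ has a model.
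\end{proof}

\begin{corollary}
In the model of Fact \ref{cghs}, no AEC with L\"owenheim--Skolem number $\aleph_0$ both satisfies JEP at every strong limit and fails JEP throughout $[\max\{\kappa^+,\kappa^{<\kappa}\},2^\kappa]$ for every regular $\kappa<m(\aleph_0)$.
\end{corollary}

\begin{proof}
Let $\kappa$ be the least weakly compact cardinal. Every measurable has weakly compact cardinals below it, so $\kappa<m(\aleph_0)$. Also $\kappa^{<\kappa}=\kappa$, so $\kappa^+$ lies in the interval. A class with JEP at every strong limit has models of size $\kappa^+$ and has JEP cofinally below $\kappa$. By Proposition \ref{transfer}, it satisfies $\JEP(\kappa^+)$.
\end{proof}

\end{document}
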